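# Signatures are moment sequences: a short proof that the inverse limit of free Carnot groups is a tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Donne and Züst proved that the group of signatures of rectifiable paths in $\mathbb R^n$ is the metric inverse limit of the free Carnot groups of rank $n$, and that this limit is a complete metric tree. Their proof rests on the Hambly–Lyons uniqueness theorem. We give a short, self-contained proof that uses no uniqueness theorem for signatures. The signature of a path $x$ is the moment sequence of the measure obtained by pushing $dx$ forward along the curve of running signatures. The signature therefore determines this measure, and the tree property follows in a few lines. The difficult half of the Hambly–Lyons theorem is a corollary.

## 1. The theorem

A *path* is a continuous map $x:[0,1]\to\mathbb R^n$ of finite length $L(x)$. Maps from $[0,1]$ into other spaces are called *curves*.

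Let $T$ be the algebra of real formal series $a=\sum_w a^we_w$, where $w$ runs over the words in the letters $1,\dots,n$ and $e_ue_v=e_{uv}$. Its *coordinate topology* is the topology of convergence of each coordinate $a^w$. This topology is metrizable, and multiplication is continuous for it.

The *lift* of a path $x$ is the curve $X:[0,1]\to T$ given by
$$
X^{\varnothing}(t)=1,\qquad X^{wi}(t)=\int_0^t X^w\,dx^i. \tag{1}
$$
Each $X^w$ is continuous and of bounded variation. We write $Y$ and $X_m$ for the lifts of paths $y$ and $x_m$. The *signature* of $x$ is $S(x)=X(1)$, and $\mathcal S\subset T$ is the group of all signatures.

Length and signature are unchanged by translation and monotone reparametrization. So a path of length at most $r$ can always be replaced by an $r$-Lipschitz path starting at $0$.

Let $\pi_k$ be the homomorphism that discards all words of length greater than $k$. The free Carnot group of rank $n$ and step $k$, and its left-invariant Carnot–Carathéodory metric, are
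$$
G^k=\pi_k(\mathcal S),\qquad \|a\|_k=\inf\{L(x):\pi_kS(x)=a\},\qquad d_k(a,b)=\|a^{-1}b\|_k.
$$
This is the standard description [FV, Chapter 7], also used in [LZ]. We need nothing about these groups beyond it.

The *metric inverse limit* $G^\infty$ consists of the sequences $(g_k)_{k\ge1}$ such that $g_k\in G^k$ is the truncation of $g_{k+1}$ and $\sup_k\|g_k\|_k<\infty$. It carries the componentwise product and the metric
$$
d_\infty\big((g_k),(h_k)\big)=\sup_k d_k(g_k,h_k).
$$

A *metric tree* is a geodesic metric space in which any two distinct points are the endpoints of exactly one arc. An arc is a subset homeomorphic to $[0,1]$. It is not assumed to be rectifiable.

**Theorem** (Le Donne–Züst [LZ]; Theorem 4.2 in the 2019 arXiv version). *The map $g\mapsto(\pi_kg)_{k\ge1}$ is a group isomorphism from $\mathcal S$ onto $G^\infty$, and $(G^\infty,d_\infty)$ is a complete metric tree.*

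## 2. Earlier proofs and what is new

**Earlier proofs.** Le Donne and Züst develop a theory of inverse systems of submetries with unique and continuous path lifting. They use it, together with the properness of each $G^k$, to show that $G^\infty$ is geodesic and equal to $\mathcal S$. For the tree property they invoke the theorem of Hambly and Lyons [HL] that a rectifiable path is determined by its signature up to tree-like equivalence. That theorem extends Chen's result for piecewise regular paths [C2]. The extension of [LZ] to $p$-variation by Medwed, Paycha and Schmeding [MPS] also takes uniqueness of signatures as an input.

I know of two simpler proofs of this input.

- Boedihardjo, Geng, Lyons and Yang [BGLY] show that an injective signature curve is determined by its endpoints, and build a tree metric on the signature group from this. They separate pieces of signature curves in a finite truncation, take the signature of the truncated curve, and approximate smooth one-forms by polynomial ones. They also use a loop-erasure theorem.
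- Schachermayer, Teichmann and Tissot-Daguette [STT] give the simplest proof I know. Their Lemma 4.1 says that a lift cannot be a simple closed curve. They use Stone–Weierstrass to find a linear projection of such a curve to the plane with nonzero winding number. They then approximate the angular form by polynomial one-forms and express the resulting integrals through the signature.

The shortest existing route to the Theorem is thus the lifting theory of [LZ] combined with [STT], together with a passage from lifts to arbitrary arcs.

**What is new.** The contribution is the proof. Its main step, Lemma 1, reads the signature as the moment sequence of a measure. It simplifies the route above in three ways.

1. The uniqueness argument becomes the evaluation of two equal measures on one set. It needs no projection, winding number, construction of one-forms or second approximation.
2. Lemma 1 compares an injective lift with an *arbitrary* lift. Applied to broken geodesics, it handles all arcs, rectifiable or not. We never erase loops or extract a simple closed curve, and we never need to know that a rectifiable curve in $G^k$ or $G^\infty$ is a lift.
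3. The lifting theory and the topology of the groups $G^k$ are replaced by one standard compactness statement for paths in $\mathbb R^n$, Lemma 2.

Beyond basic integration theory, we use only the Stone–Weierstrass and Arzelà–Ascoli theorems.

**Credit for ideas.** Combining the shuffle product with Stone–Weierstrass to study uniqueness appears in [HL]. Integrating along the lift, rather than along the path, is the idea of [BGLY]. The density of the span of the coordinates on the range of a full lift is [STT, Proposition 2.4]. Medwed [M] uses such approximation, and moments of measures on the line, to prove the length conjecture; he quotes the theorem on reduced paths from [HL, BGLY]. Our measure is a continuous analogue of the Fox derivatives of an element of a free group [F]. It requires finite length, so unlike [BGLY] we make no claim about rough paths.

## 3. The proof

### Two classical identities

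These are due to Chen [C1] and Ree [R]. We include their proofs for completeness.

**(C)** *The lift of a concatenation $x*y$ is $X$ followed by $S(x)Y$. The reversed path $\bar x$ has signature $S(x)^{-1}$. Hence $\mathcal S$ is a group, and $X(s)^{-1}X(t)=S(x|_{[s,t]})$ for $s\le t$.*

Write $dx=\sum_i e_i\,dx^i$. For $a\in T$, the equation $Z(t)=a+\int_0^tZ\,dx$ has the solution $aX$, which is unique by induction on word length. This gives the first assertion. The curve $X(1-t)$ solves the equation driven by $\bar x$ with $a=S(x)$, and it ends at $1$. Thus $S(x)S(\bar x)=1$, and likewise $S(\bar x)S(x)=1$.

**(R)** *On $\mathcal S$, the product of two coordinate functions is a finite sum of coordinate functions.*

This is trivial if one of the two words is empty. Otherwise it follows by induction on their total length from (1) and the product rule
$$
X^{ui}(t)X^{vj}(t)=\int_0^tX^uX^{vj}\,dx^i+\int_0^tX^{ui}X^v\,dx^j.
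$$

### Two lemmas

Both lemmas use only the coordinate topology.

**Lemma 1.** *If $S(x)=S(y)$ and $X$ is injective, then $X([0,1])\subset Y([0,1])$.*

*Proof.* The set $K=X([0,1])\cup Y([0,1])\subset\mathcal S$ is compact and metrizable. Push the $\mathbb R^n$-valued Stieltjes measures $dx$ and $dy$ forward to $K$:
$$
\mu_x=X_*(dx),\qquad \mu_y=Y_*(dy).
$$
By (1), for every word $w$ and letter $i$,
$$
\int_K a^w\,d\mu_x^i(a)=S(x)^{wi}=S(y)^{wi}=\int_K a^w\,d\mu_y^i(a).
$$
The span of the functions $a\mapsto a^w$ on $K$ contains the constants, separates points, and is an algebra by (R). By Stone–Weierstrass it is dense in $C(K)$. Hence $\mu_x=\mu_y$.

Suppose that $X$ leaves the closed set $Y([0,1])$. Then $X([s,s'])$ is disjoint from $Y([0,1])$ for some $s<s'$. Since $X$ is injective, for every $t\in[s,s']$ we have
$$
x(t)-x(s)=\mu_x\big(X([s,t])\big)=\mu_y\big(X([s,t])\big)=0.
$$
So $x$ is constant on $[s,s']$. By (1) so is $X$, contradicting injectivity. ∎

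**Lemma 2.** *If $x_m$ are paths with $\limsup_m L(x_m)\le r<\infty$, then a subsequence of $S(x_m)$ converges coordinatewise to the signature of a path of length at most $r$.*

*Proof.* Take $x_m$ to be $L(x_m)$-Lipschitz with $x_m(0)=0$. By Arzelà–Ascoli, after passing to a subsequence, $x_m$ converges uniformly to an $r$-Lipschitz path $x$.

We show by induction on word length that $X_m^w\to X^w$ uniformly. This is trivial for the empty word. By (1) and integration by parts,
$$
X_m^{wi}(t)-X^{wi}(t)=\int_0^t(X_m^w-X^w)\,dx_m^i+X^w(t)\,(x_m^i-x^i)(t)-\int_0^t(x_m^i-x^i)\,dX^w.
$$
The first term tends to $0$ uniformly by the induction hypothesis, since the lengths $L(x_m)$ are bounded. The other two do so because $X^w$ is a fixed function of bounded variation. ∎

### Proof of the Theorem

**Step 1: the isomorphism.** The map $g\mapsto(\pi_kg)_k$ is an injective homomorphism on $\mathcal S$. It takes values in $G^\infty$ because
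$$
\|\pi_kS(x)\|_k\le L(x)\qquad\text{for all }k. \tag{2}
$$

Conversely, let $(g_k)\in G^\infty$ and put $r=\sup_k\|g_k\|_k$. Let $g\in T$ be the series whose truncations are the $g_k$. Choose paths $x_k$ with $\pi_kS(x_k)=g_k$ and $L(x_k)\le r+1/k$. Then $S(x_k)\to g$ coordinatewise. By Lemma 2, $g=S(x)$ for a path $x$ with $L(x)\le r$. So the map is onto.

From now on we identify $G^\infty$ with $\mathcal S$ and write $d=d_\infty$. The bound $L(x)\le r$ and (2), applied to $g^{-1}h$, give
$$
d(g,h)=\min\{L(x):S(x)=g^{-1}h\}\qquad (g,h\in\mathcal S). \tag{3}
$$

**Step 2: completeness.** Let $(g_m)$ be a Cauchy sequence. It is bounded, so by (3) and Lemma 2 a subsequence converges coordinatewise to some $g\in\mathcal S$.

Given $\varepsilon>0$, choose $N$ such that $d(g_j,g_m)\le\varepsilon$ for all $j,m\ge N$, and fix $j\ge N$. Along the subsequence, $g_j^{-1}g_m\to g_j^{-1}g$ coordinatewise. By (3) and Lemma 2 again, $d(g_j,g)\le\varepsilon$. Thus $g_j\to g$ in the metric $d$.

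**Step 3: geodesics.** Let $r=d(g,h)$. By (3) there is an $r$-Lipschitz path $x$ with $S(x)=g^{-1}h$. The curve $gX$ runs from $g$ to $h$. By (C) and (3),
$$
d\big(gX(s),gX(t)\big)\le r|t-s|.
$$
Its endpoints are at distance $r$, so the triangle inequality forces equality for all $s,t$. Hence $gX$ is a geodesic, and it is injective if $g\ne h$. We call a curve of this form a *segment*.

**Step 4: uniqueness of arcs.** By left invariance it suffices to consider arcs from $1$ to a point $h\neq1$. Let $X$ be a segment from $1$ to $h$, and let $\alpha:[0,1]\to\mathcal S$ be any $d$-continuous curve from $1$ to $h$. We claim that
$$
X([0,1])\subset\alpha([0,1]). \tag{4}
$$

Let $p\in\mathcal S$ lie outside the compact set $\alpha([0,1])$, at distance $\delta>0$ from it. By uniform continuity, choose $0=t_0<\dots<t_N=1$ with $d(\alpha(t_{j-1}),\alpha(t_j))<\delta$ for all $j$. Join each $\alpha(t_{j-1})$ to $\alpha(t_j)$ by a segment. Every point of this segment is at distance less than $\delta$ from $\alpha(t_{j-1})$, so the segment avoids $p$.

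By (C), these segments together form the lift $Y$ of a path $y$ with $S(y)=h$. Since $Y$ avoids $p$, Lemma 1 shows that $X$ avoids $p$. This proves (4).

If $\alpha$ parametrizes an arc, then by (4) $\alpha^{-1}\circ X$ is a well-defined continuous map $[0,1]\to[0,1]$. It fixes $0$ and $1$, so it is onto, and the arc equals $X([0,1])$. Thus exactly one arc joins $1$ to $h$, and the Theorem is proved. ∎

## 4. Consequences

Nothing in this section is needed for the Theorem. We first recover the uniqueness results that [LZ] takes as input.

**Corollary** (Hambly–Lyons [HL], in the formulation of [BGLY]).

1. *If $S(x)=1$, then $x$ is tree-like: it factors through a continuous loop in a metric tree.*
2. *Two paths with injective lifts and the same signature agree up to translation and increasing reparametrization.*

*Proof.* Lifts are $d$-continuous, since $d(X(s),X(t))\le L(x|_{[s,t]})$. Let $P:\mathcal S\to\mathbb R^n$ take the coordinates of the one-letter words. Then $P$ is $1$-Lipschitz by (3), and $x=x(0)+P\circ X$.

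In part 1, $X$ is a loop in the tree $(\mathcal S,d)$, so this is the required factorization.

In part 2, $X$ and $Y$ parametrize the same arc from the same starting point. Hence $X=Y\circ\sigma$ for an increasing homeomorphism $\sigma$ of $[0,1]$. Now apply $P$. ∎

**Branching.** The infinite valence stated in [LZ] also follows. For distinct unit vectors $v,v'\in\mathbb R^n$, the lifts of $t\mapsto tv$ and $t\mapsto tv'$ are injective and meet only at $1$, as one sees by applying $P$. Their union is therefore the arc from $\exp v$ to $\exp v'$. By (4) and left invariance, every $d$-continuous curve between these two points passes through $1$. So for $n\ge2$, removing any point of $G^\infty$ leaves uncountably many path components.

**The tree in terms of measures.** The first half of the proof of Lemma 1 does not use injectivity. Thus $\mu_g:=\mu_x$, viewed as a Borel measure on $T$, depends only on $g=S(x)$. If $gX$ is a segment from $g$ to $h\neq g$, then (C) gives $\mu_h-\mu_g=(gX)_*(dx)$. The curve $gX$ is a homeomorphism onto its image, and $x$ is constant on no interval. Hence the arc from $g$ to $h$ is the support of $\mu_h-\mu_g$, and $d_\infty(g,h)$ is the total variation of that measure.

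## References

[BGLY] H. Boedihardjo, X. Geng, T. Lyons, D. Yang, *The signature of a rough path: uniqueness*, Adv. Math. 293 (2016), 720–737.

[C1] K.-T. Chen, *Iterated integrals and exponential homomorphisms*, Proc. London Math. Soc. (3) 4 (1954), 502–512.

[C2] K.-T. Chen, *Integration of paths – a faithful representation of paths by noncommutative formal power series*, Trans. Amer. Math. Soc. 89 (1958), 395–407.

[F] R. H. Fox, *Free differential calculus. I*, Ann. of Math. 57 (1953), 547–560.

[FV] P. Friz, N. Victoir, *Multidimensional Stochastic Processes as Rough Paths*, Cambridge University Press, 2010.

[HL] B. Hambly, T. Lyons, *Uniqueness for the signature of a path of bounded variation and the reduced path group*, Ann. of Math. 171 (2010), 109–167.

[LZ] E. Le Donne, R. Züst, *Space of signatures as inverse limits of Carnot groups*, ESAIM Control Optim. Calc. Var. 27 (2021), article 37; arXiv:1910.04589.

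[M] F. Medwed, *Recovering the length of a path from its signature*, arXiv:2611.08030 (2026).

[MPS] F. Medwed, S. Paycha, A. Schmeding, *Metric geometry of the signature group for $p$-variation rough paths*, arXiv:2609.10875 (2026).

[R] R. Ree, *Lie elements and an algebra associated with shuffles*, Ann. of Math. 68 (1958), 210–220.

[STT] W. Schachermayer, J. Teichmann, V. Tissot-Daguette, *An elementary proof of the Hambly–Lyons uniqueness theorem*, arXiv:2609.12283 (2026).
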